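# One equation per flat: a short proof of the Dao–Dhar–Łaba–Lund covering theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dao, Dhar, Łaba and Lund proved that coverability of a point set by at most $t$ flats of prescribed dimensions, each at most $k$, can be tested on subsets of size $\binom{t+k+1}{k+1}$. We give a direct proof that consists of writing down one determinant and choosing one basis. It works uniformly over all fields and in all ambient dimensions. It also shows that a single subset tests all covers at once, and it gives a smaller bound when the flats have different dimensions.

## 1. Introduction

Let $F$ be a field. A *flat* is an affine subspace of $F^n$. A *dimension vector* is a sequence of integers $v_1\ge\dots\ge v_s\ge 0$. Let $V$ be a set of dimension vectors. A set $S\subseteq F^n$ is *covered by $V$* if $S\subseteq L_1\cup\dots\cup L_s$ for some flats with $(\dim L_1,\dots,\dim L_s)\in V$.

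Here is the main theorem of [1], in its full quantitative form.

**Theorem A** (Dao, Dhar, Łaba, Lund [1, Theorems 2, 3 and 9]). *Suppose that each vector in $V$ has at most $t$ entries, all at most $k$, and put*
$$N=\binom{t+k+1}{k+1}.$$
*If $S\subseteq F^n$ is finite and every subset of $S$ with at most $N$ points is covered by $V$, then $S$ is covered by $V$.*

The bound depends on neither $F$ nor $n$. For covers by $t$ hyperplanes it equals $\binom{n+t}{n}$, which is best possible [1, Example 4].

**Previous proofs.** The only proof of Theorem A that I know is the one in [1, Section 2]. It takes a minimal uncovered set, together with a cover of each of its one-point deletions. It extends the field if necessary and projects this configuration generically into dimension $k+1$. It then multiplies the vanishing ideals of the projected flats and bounds the length of a chain of spaces spanned by their generators.

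A separate induction [1, Theorem 18] applies to all matroids, but gives only the weaker bound $1+t+\dots+t^{k+1}$. The paper [1] also studies variants over rings, which are not considered here.

**What is new.** We prove the following stronger statement by a shorter argument.

**Theorem 1.** *Every set $S\subseteq F^n$, finite or infinite, has a subset $T$ with $|T|\le N$ and the following property. If a union of at most $t$ flats, each of dimension at most $k$, contains $T$, then it contains $S$.*

Theorem A follows at once: by hypothesis $T$ is covered by $V$, and the same flats cover $S$.

The idea is that a flat of any codimension is the exact solution set in $F^n$ of a *single* linear equation, provided the coefficients may involve indeterminates. For example, the point $a$ is the only solution $q\in F^n$ of $\sum_j x_j(q_j-a_j)=0$. Moreover, the equations of all flats of dimension at most $k$ can be written using the same $k+1$ linear forms.

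## 2. Proof of Theorem 1

Let $K=F(x_{ij})$ be the field of rational functions in indeterminates $x_{ij}$, where $1\le i\le k+1$ and $1\le j\le n$. For $q\in F^n$ put
$$y_i(q)=x_{i1}q_1+\dots+x_{in}q_n .$$
Let $\Phi(q)\in K^N$ list the $N$ monomials of degree at most $t$ in $y_1(q),\dots,y_{k+1}(q)$. Choose $T\subseteq S$ with $|T|\le N$ such that $\Phi(T)$ is a basis of the $K$-span of $\Phi(S)$.

For a flat $L=a+\operatorname{span}(b_1,\dots,b_d)$ of dimension $d\le k$, put
$$
g_L(q)=\det\begin{pmatrix}
y_1(b_1)&\cdots&y_1(b_d)&y_1(q-a)\\
\vdots&&\vdots&\vdots\\
y_{d+1}(b_1)&\cdots&y_{d+1}(b_d)&y_{d+1}(q-a)
\end{pmatrix}.
$$
If $q\in L$, the last column is a linear combination of the others, so $g_L(q)=0$. If $q\notin L$, the vectors $b_1,\dots,b_d,q-a$ are linearly independent. We can then substitute elements of $F$ for the $x_{ij}$ so that $y_1,\dots,y_{d+1}$ become functionals dual to these vectors. The matrix becomes the identity, so $g_L(q)\neq0$ in $K$.

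Now let $L_1,\dots,L_s$ be at most $t$ flats of dimension at most $k$. Expanding along the last column shows that $g_L(q)$ is a $K$-linear combination of $1,y_1(q),\dots,y_{d+1}(q)$, with coefficients independent of $q$. Hence $g_{L_1}(q)\cdots g_{L_s}(q)=c\cdot\Phi(q)$ for a fixed $c\in K^N$, and
$$q\in L_1\cup\dots\cup L_s\iff c\cdot\Phi(q)=0 .$$
If this linear equation holds on $\Phi(T)$, it holds on the span of $\Phi(T)$, which contains $\Phi(S)$. ∎

This completes the proofs of Theorem 1 and Theorem A. Nothing below is needed for them.

## 3. Comparison and credit

Like the proof in [1], this proof ultimately counts the monomials of degree at most $t$ in $k+1$ variables. The forms $y_i$ play the part of the generic projection in [1]. The simplification is that each union of flats now has one explicit equation that defines it exactly on all of $F^n$. This removes three parts of the earlier argument.

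1. **Choosing a projection.** In [1] the projection depends on $S$. One must find a field large enough for a suitable projection to exist, and ensure that no omitted point lands on the image of its cover. Here $K$ and $\Phi$ are written down without reference to $S$, and the only check is one substitution in a determinant.

2. **Ideals and the chain argument.** In [1] a cover is encoded by a space of polynomials coming from a product of ideals. An auxiliary lemma and proposition then handle sums and chains of such spaces. Here a cover is encoded by one vector $c$.

3. **The minimal counterexample.** There is no passage to a minimal uncovered set and no family of covers indexed by its points. The set $T$ is simply a basis. This is also why $S$ need not be finite.

The individual tools are classical. Treating polynomial equations as linear equations in monomials underlies the Helly-type theorem for hypersurfaces; see Deza and Frankl [2]. Removing the ambient dimension by general position goes back to Lovász [5]. Choosing a basis to represent a whole family is the standard way to construct representative sets [3]. Linear matroids are truncated over rational function fields in [4]. The contribution here is to combine these ideas through the equation $g_L$, and to obtain the refinement below.

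## 4. Complements

### 4.1. A smaller bound for mixed dimensions

The equation of a $d$-dimensional flat uses only the first $d+1$ forms. We can therefore improve the bound by discarding monomials that never occur.

For partitions $\mu$ and $\lambda$, padded with zeros, write $\mu\subseteq\lambda$ if $\mu_j\le\lambda_j$ for all $j$. For finite $V$, let $N(V)$ be the number of partitions $\mu$, including the empty one, such that
$$\mu\subseteq(v_1+1,\dots,v_s+1)\quad\text{for some }(v_1,\dots,v_s)\in V .$$
All these partitions fit in a $t\times(k+1)$ rectangle, so $N(V)\le N$. The inequality is strict unless $V$ contains the vector $(k,\dots,k)$ of length $t$.

**Theorem 2.** *Every $S\subseteq F^n$ has a subset $T$ with $|T|\le N(V)$ such that every cover of $T$ with dimension vector in $V$ also covers $S$. In particular, Theorem A holds with $N(V)$ in place of $N$.*

*Proof.* Put $y_0=1$, and suppose that $\dim L_j=v_j$ with $(v_1,\dots,v_s)\in V$. By Section 2, the product $g_{L_1}\cdots g_{L_s}$ is a $K$-linear combination of monomials $y_{i_1}\cdots y_{i_s}$ with $0\le i_j\le v_j+1$.

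Sort the indices of such a monomial as $\mu_1\ge\dots\ge\mu_s$. Only $i_1,\dots,i_{j-1}$ can exceed $v_j+1$, so $\mu_j\le v_j+1$. Thus all monomials that occur belong to a fixed list of length $N(V)$. Let $\Phi$ list only these, and argue as in Section 2. ∎

Here are three examples. The first two are conditions discussed in the introduction of [1].

| Covering condition | Bound in Theorem A | Bound in Theorem 2 |
|---|---|---|
| A plane and a line, or three lines | $20$ | $13$ |
| Flats of positive dimensions with sum at most $r$ | $\binom{2r+1}{r}$ | $e^{O(\sqrt r)}$ |
| One $k$-flat and $m$ points | $\binom{m+k+2}{k+1}$ | $(k+1)(m+1)+1$ |

In the first row, $9$ partitions lie in $(3,2)$, $10$ lie in $(2,2,2)$, and $6$ lie in both. In the second row, every partition counted has size at most $2r$, and we use the classical bound $p(j)\le e^{\pi\sqrt{2j/3}}$ on the number of partitions of $j$. In the third row, a nonempty partition is determined by its first part, which lies between $1$ and $k+1$, and by its number of further parts, which lies between $0$ and $m$.

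The third bound is within one of the truth for all $k,m\ge1$. To see this, take $m+1$ nonzero points on each coordinate axis of $\mathbb R^{k+1}$.

- A hyperplane through the origin misses all $m+1$ points on some axis.
- Any other hyperplane meets each axis at most once, so it misses at least $(k+1)m\ge m+1$ points.

Hence these $(k+1)(m+1)$ points are not covered by a $k$-flat and $m$ points. After any one of them is deleted, a coordinate hyperplane and $m$ points cover the rest.

*Remark.* Theorem 11 of the first arXiv version of [1] states a smaller value for certain covers by hyperplanes and points. Reading its undefined parameter $r$ as $s$, it gives $10$ for one line and five points. The example above has $12$ points in this case, so that statement needs correction. The auxiliary polynomial in its proof may also vanish at the omitted point. This does not affect Theorem A.

### 4.2. Sharpness

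For completeness, here is a short verification that the example of [1] attains $N$ for covers by $t$ flats of dimension $k$.

Use coordinates $u_1,\dots,u_{k+1}$ on $\mathbb R^{k+1}$ and put $u_0=t-u_1-\dots-u_{k+1}$. Let $S$ consist of the $N$ points at which $u_0,\dots,u_{k+1}$ are all nonnegative integers. For $a\in S$ put
$$f_a=\prod_{i=0}^{k+1}\ \prod_{j=0}^{u_i(a)-1}(u_i-j).$$
This is a product of $t$ equations of hyperplanes, and $f_a(a)\ne0$. Every other point $b\in S$ has $u_i(b)<u_i(a)$ for some $i$, so $f_a(b)=0$. Thus $t$ hyperplanes cover $S\setminus\{a\}$.

The polynomials $f_a$ also show that evaluation on $S$ maps the $N$-dimensional space of polynomials of degree at most $t$ onto $\mathbb R^S$. This map is therefore injective. So no product of $t$ equations of hyperplanes vanishes on $S$, and $S$ is not covered by $t$ hyperplanes.

## References

[1] H. Dao, M. Dhar, I. Łaba and B. Lund, *Covering points with planes*, arXiv:2502.08945 (2025). Numbering refers to the first version.

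[2] M. Deza and P. Frankl, *A Helly type theorem for hypersurfaces*, J. Combin. Theory Ser. A 45 (1987), 27–30.

[3] F. V. Fomin, D. Lokshtanov, F. Panolan and S. Saurabh, *Efficient computation of representative sets with applications in parameterized and exact algorithms*, arXiv:1304.4626.

[4] D. Lokshtanov, P. Misra, F. Panolan and S. Saurabh, *Deterministic truncation of linear matroids*, arXiv:1404.4506.

[5] L. Lovász, *Flats in matroids and geometric graphs*, in Combinatorial Surveys (Proc. Sixth British Combinatorial Conference), Academic Press, 1977, 45–86.
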